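\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Nset}{\omega}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cyl}[1]{[#1]}
\newcommand{\cat}{{}^\frown}
\newcommand{\hm}{\mathscr H}
\newcommand{\whm}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf 1}
\newcommand{\KG}{\mathsf{KG}}
\DeclareMathOperator{\diam}{diam}
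\newcommand{\Implies}{\ensuremath{\Rightarrow}}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Products of Hausdorff measures and doubling gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Marstrand's product inequality does not extend to arbitrary gauges:
if a gauge $\phi$ is not doubling, then some compact metric space has infinite
$\hm^\phi$-measure while its square is $\hm^{\phi^2}$-null. Consequently the product inequality,
Frostman's lemma and the existence of subsets of finite measure each characterize doubling gauges.
We also prove that, up to a constant, the inequality holds for all gauges once one of them is
dilated by a factor $c>2$, and that no factor $c<2$ suffices.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1945 Besicovitch and Moran~\cite{BM} began the study of Hausdorff measures of Cartesian products.
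The central fact of the subject is that a product is at least as large as its factors suggest.
For metric spaces $X,Y$, gauges $\phi,\psi$ and the maximum metric on $X\times Y$, this
\emph{product inequality} reads
\begin{equation}\label{eq:prod}
  \hm^{\phi\psi}(X\times Y)\geq\hm^\phi(X)\,\hm^\psi(Y).
\end{equation}
Its scope was widened in three stages:

\textbullet{}
Marstrand~\cite{Marstrand} established it, up to a constant, for arbitrary sets
in the Euclidean setting.

\textbullet{}
Larman~\cite{Larman} and Wegmann~\cite{Wegmann} obtained product theorems in metric spaces
subject to additional hypotheses.

\textbullet{}
Kelly~\cite{Kelly} proved it in general metric spaces with one of the two factors replaced
by a \emph{weighted} Hausdorff measure. Howroyd~\cite{Howroyd} showed that weights make no
difference if the gauge is \emph{doubling}, i.e., if $\phi(2r)/\phi(r)$ stays bounded as $r\to0$.
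So~\eqref{eq:prod} holds in all separable metric spaces as soon as one of the gauges is doubling.

\medskip
This leaves open the problem whether~\eqref{eq:prod} holds for all gauges.
The missing case is the one that matters in infinite dimension. A doubling gauge dominates a power of $r$
near zero, so it gives infinite measure to every space of infinite Hausdorff dimension.
Such spaces are measured with gauges like $\exp(-r^{-s})$, see, e.g.,~\cite{Kloeckner}.
We know of no earlier proof or counterexample for this case.

We solve the problem in the negative and find what survives of~\eqref{eq:prod}.
Write $\phi_c(r)=\phi(cr)$.

\textbullet{}
For \emph{every} gauge $\phi$ that is not doubling there is a compact metric space $X$ with
\[
  \hm^\phi(X)=\infty\quad\text{and}\quad\hm^{\phi^2}(X\times X)=0
\]
(Theorem~\ref{main}). For a suitable continuous $\phi$ such an $X$ can be found in Hilbert space.

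\textbullet{}
It follows that the doubling hypothesis in Howroyd's theory is necessary, gauge by gauge. Each of
the product inequality, Frostman's lemma, the existence of subsets of finite positive measure and the
equality of weighted and ordinary measures holds for $\phi$ in all compact spaces if and only if $\phi$
is doubling (Theorem~\ref{char}).

\textbullet{}
For every $c>2$ there is a constant $M_c$ such that
\[
  M_c\,\hm^{\phi_c\psi}(X\times Y)\geq\hm^\phi(X)\,\hm^\psi(Y)
\]
for all gauges and all metric spaces (Theorem~\ref{dilated}). This is false for every $c<2$.

\textbullet{}
Let $\dim_sX$ be the critical value of $a$ for the gauges $\exp(-ar^{-s})$.
If $\dim_sX=a\geq b=\dim_sY>0$, then the least possible value of $\dim_s(X\times Y)$
is $a+2^{-s}b$, and not $a+b$ (Theorem~\ref{expo}).

\medskip
The closest earlier example is due to Davies and Rogers~\cite{DR}. They built a compact space
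from a sequence of finite graphs and then fitted a gauge to it so that the space has infinite measure
and no subset of finite positive measure. We use their way of metrizing a product of graphs and their
argument for bounding the measure from below. In our case the gauge is given in advance,
and the graphs must have products that are cheap to color. Kneser graphs have this property,
a phenomenon known from the study of graph products and source coding~\cite{LV,AO}.
Subgraphs of Kneser graphs were recently used in the Davies--Rogers construction by Goto~\cite{Goto},
who studies cardinal invariants of the null ideal.

\smallskip
Section~\ref{sec:prelim} collects what we need about measures and graphs.
In Section~\ref{sec:dilated} we prove the product inequality with a dilated gauge.
The spaces are constructed in Section~\ref{sec:spaces}, and the counterexamples and
the characterization of doubling gauges are derived in Section~\ref{sec:main}.
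Section~\ref{sec:rem} treats Hilbert space, other product metrics and Haar measure,
and lists the cases that we do not settle.

We write $\Nset$ for $\{0,1,2,\dots\}$, $\abs A$ for the number of elements of $A$
and $\one_A$ for its indicator function. The convention $0\cdot\infty=0$ is in force.

\section{Hausdorff measures and Kneser graphs}\label{sec:prelim}

By a \emph{gauge} we mean a nondecreasing right-continuous function
$\phi\colon[0,\infty)\to[0,\infty)$ that vanishes at $0$ and nowhere else.
Products of finitely many metric spaces carry the maximum metric unless we say otherwise.

\subsection*{Hausdorff measure}
For a set $E$ in a metric space and $0<\del\leq\infty$, let $\hm^\phi_\del(E)$ be the infimum of
$\sum_i\phi(\diam U_i)$ over all countable covers of $E$ by sets $U_i$ of diameter at most $\del$.
Let $\hm^\phi(E)=\sup_{\del>0}\hm^\phi_\del(E)$. The outer measure $\hm^\phi$ makes all Borel sets measurable,
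see~\cite{Rogers}. Since $\phi$ is positive away from $0$, a cover with a small sum consists of small sets.
Therefore $\hm^\phi(E)>0$ if and only if $\hm^\phi_\infty(E)>0$. Also, if $\sum_i\phi(\diam U_i)<\infty$,
then the points that belong to infinitely many $U_i$ form an $\hm^\phi$-null set.

A \emph{$\phi$-Frostman measure} is a nonzero finite Borel measure $\mu$ such that
$\mu(B)\leq\phi(\diam B)$ for all bounded Borel sets $B$. It vanishes on Borel $\hm^\phi$-null sets.

\subsection*{Weighted Hausdorff measure}
A \emph{weighted cover} of $E$ is a countable family of pairs $(U_i,w_i)$ with $w_i\in[0,\infty)$ and
$\sum_iw_i\one_{U_i}\geq1$ on $E$. Using weighted covers and the sums $\sum_iw_i\phi(\diam U_i)$
in the above definition gives the \emph{weighted Hausdorff measure} $\whm^\phi\leq\hm^\phi$,
cf.~\cite[2.10.24]{Federer} and~\cite{Kelly}.
The following known results are needed only for one direction of Theorem~\ref{char}.
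For (i) and (ii) in this form see also~\cite[Appendix]{Zindulka}.

\begin{thm}[{\cite{Kelly,Howroyd}}]\label{known}
Let $\phi$ be a doubling gauge and $X,Y$ separable metric spaces.
\begin{enum}
\item $\whm^\phi(X)=\hm^\phi(X)$.
\item The inequality~\eqref{eq:prod} holds for every gauge $\psi$.
\item If $\phi$ is continuous, $X$ is compact and $\hm^\phi(X)>0$, then there is $E\subs X$
with $0<\hm^\phi(E)<\infty$.
\end{enum}
\end{thm}

\subsection*{Kneser graphs}
A set of vertices of a graph is \emph{independent} if no two of its elements are adjacent.
The \emph{chromatic number} is the least number of independent sets that cover all vertices.
The vertices of the \emph{Kneser graph} $\KG(N,k)$ are the $k$-element subsets of $\{1,\dots,N\}$,
and two of them are adjacent if they are disjoint.

\begin{thm}[Lov\'asz~\cite{Lovasz}]\label{lovasz}
If $N\geq2k\geq2$, then the chromatic number of $\KG(N,k)$ is $N-2k+2$.
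\end{thm}

Let $W_k$ be the vertex set of $\KG(3k,k)$, so that $3\leq\abs{W_k}\leq8^k$.
The $3k$ sets $\{v\in W_k:a\in v\}$, $1\leq a\leq3k$, are called \emph{stars}.
Stars are independent, and every vertex belongs to exactly $k$ of them.
So the chromatic number is $k+2$, although a random star contains a given vertex
with probability $1/3$.

\begin{lem}\label{stars}
\begin{enum}
\item For every finite measure $\nu$ on $W_k$ and every $n\in\Nset$ there are at most $n$ stars
whose union has complement of measure at most $(2/3)^n\nu(W_k)$.
\item If $k_1,\dots,k_m\leq k$, then $W_{k_1}\times\dots\times W_{k_m}$ is covered by at most
$C_mk$ products of stars, where $C_m=3^{m+1}m$.
\end{enum}
\end{lem}
\begin{proof}
(i) Choose $n$ stars uniformly and independently. The expected measure of the uncovered set is
$(2/3)^n\nu(W_k)$.

(ii) Choose $C_mk$ products of stars uniformly and independently. Each of them contains a given point with
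probability $3^{-m}$. The expected number of uncovered points is thus at most
\[
  8^{mk}(1-3^{-m})^{C_mk}\leq8^{mk}e^{-3mk}<1.\qedhere
\]
\end{proof}

The point of (ii) is that the bound is linear in $k$, whereas multiplying optimal colorings
of $m$ copies of $W_k$ gives about $k^m$ sets.

\section{The product inequality with a dilated gauge}\label{sec:dilated}

A weighted cover can be turned into an ordinary one at the price of enlarging the sets.
With larger dilation factors this is known from Vitali-type arguments,
see~\cite{Howroyd}, \cite[Chapter 8]{Mattila} and~\cite{EH}.
To bring the factor down to $2+\varepsilon$ we select points rather than sets, and we
average over a threshold.

\begin{lem}\label{rounding}
For every $c>2$ there is $M_c<\infty$ with the following property. Let $\phi$ be a gauge and
$\{(U_i,w_i)\}$ a weighted cover of a set $E$ in a metric space $X$. If $\del<\infty$ and
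$d_i\in(0,\del]$ satisfy $\diam U_i\leq d_i$, then
\[
  \hm^\phi_{c\del}(E)\leq M_c\sum_iw_i\,\phi(cd_i).
\]
\end{lem}
\begin{proof}
Choose $q\in(2/c,1)$ and then an integer $m\geq1$ such that
\begin{equation}\label{eq:q}
  \frac{2}{1-q^m}\leq cq.
\end{equation}
We show that $M_c=2m$ works. We may assume that the sum on the right is finite.

Let $I_k=\{i:\del q^{k+1}<d_i\leq\del q^k\}$. For $0\leq j<m$ put
\[
  J_j=\bigcup_{n\in\Nset}I_{j+nm},\qquad
  E_j=\Bigl\{x\in E:\sum_{i\in J_j}w_i\one_{U_i}(x)\geq\frac1m\Bigr\}.
\]
The sets $E_j$ cover $E$, so it is enough to prove for each $j$ that
\begin{equation}\label{eq:Ej}
  \hm^\phi_{c\del}(E_j)\leq2m\sum_{i\in J_j}w_i\,\phi(cd_i).
\end{equation}

Fix $j$ and write $K_n=I_{j+nm}$, $s_n=\del q^{j+nm}$ and $T_n=\sum_{i\in K_n}w_i$.
Since $d_i>qs_n$ for $i\in K_n$, each $T_n$ is finite. So the function
$g_n=\sum_{i\in K_n}w_i\one_{U_i}$ is bounded, and there is a function $f_n$ on $X$ with finitely many values
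such that $0\leq f_n\leq g_n\leq f_n+2^{-n}/(8m)$.
Put $F_{-1}=0$ and $F_n=f_0+\dots+f_n$. Then
\begin{equation}\label{eq:F}
  \sup_nF_n(x)\geq\frac1m-\frac1{4m}>\frac1{2m}\qquad\text{for all }x\in E_j.
\end{equation}

Call a set \emph{$s$-separated} if its distinct points are more than $s$ apart.
Let $y_1>y_2>\dots>y_l$ be the values of $F_n$. Take a maximal $s_n$-separated subset of
$\{F_n\geq y_1\}$, extend it to a maximal $s_n$-separated subset of $\{F_n\geq y_2\}$, and so on.
This produces an $s_n$-separated set $S_n\subs X$ such that
\begin{equation}\label{eq:net}
  \forall x\in X\ \exists z\in S_n\quad d(x,z)\leq s_n\ \text{ and }\ F_n(z)\geq F_n(x).
\end{equation}
For $t\geq0$ let
\[
  S_n(t)=\{z\in S_n:F_{n-1}(z)\leq t<F_n(z)\}.
\]
A set $U_i$ with $i\in K_n$ contains at most one point of $S_n$. Therefore
$\sum_{z\in S_n}f_n(z)\leq T_n$. In particular $f_n$ is positive at only finitely many points of $S_n$, and
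\begin{equation}\label{eq:int}
  \int_0^\infty\abs{S_n(t)}\,dt=\sum_{z\in S_n}f_n(z)\leq T_n.
\end{equation}

\begin{Claim}
If $F_n(x)>t\geq0$, then there are $k\leq n$ and $z\in S_k(t)$ such that $d(x,z)\leq s_k+\dots+s_n$.
\end{Claim}
We use induction on $n$. By~\eqref{eq:net} there is $z'\in S_n$ with $d(x,z')\leq s_n$ and $F_n(z')>t$.
If $F_{n-1}(z')\leq t$, which is always so for $n=0$, then $z'\in S_n(t)$ and we are done.
Otherwise apply the induction hypothesis to $z'$. This proves the claim.

\smallskip
Let $\rho_n=\sum_{k\geq n}s_k=s_n/(1-q^m)$. By~\eqref{eq:q} we have $2\rho_n\leq cqs_n$.
Hence $2\rho_n\leq c\del$, and $2\rho_n\leq cd_i$ for all $i\in K_n$.
By~\eqref{eq:F} and the claim, for every $t\in[0,\frac1{2m}]$ the closed balls $B(z,\rho_n)$ with
$n\in\Nset$ and $z\in S_n(t)$ cover $E_j$. Thus
$\hm^\phi_{c\del}(E_j)\leq\sum_n\abs{S_n(t)}\,\phi(2\rho_n)$ for all such $t$.
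Integrate over $t$ and use~\eqref{eq:int} to get
\[
  \frac1{2m}\hm^\phi_{c\del}(E_j)\leq\sum_nT_n\,\phi(2\rho_n)\leq\sum_{i\in J_j}w_i\,\phi(cd_i),
\]
which is~\eqref{eq:Ej}.
\end{proof}

The passage from the lemma to (ii) below is Kelly's argument~\cite{Kelly}, and the passage to (iii)
is Howroyd's~\cite{Howroyd}.

\begin{thm}\label{dilated}
Let $c>2$, let $\phi,\psi$ be gauges and $X,Y$ metric spaces.
\begin{enum}
\item $\hm^\phi(X)\leq M_c\,\whm^{\phi_c}(X)$.
\item $\hm^\phi(X)\,\hm^\psi(Y)\leq M_c\,\hm^{\phi_c\psi}(X\times Y)$.
\item If $X$ is compact and $\hm^\phi(X)>0$, then $X$ carries a $\phi_c$-Frostman measure.
\end{enum}
\end{thm}
\begin{proof}
(i) Apply Lemma~\ref{rounding} with $d_i=\diam U_i$. Sets of diameter zero are assigned positive
$d_i$ so small that their total contribution is as small as we please.

(ii) We may assume $\hm^\psi(Y)>0$. Let $0<t<\hm^\psi(Y)$ and let $\del$ be so small that $\hm^\psi_\del(Y)>t$.
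Let $\{E_i\}$ be a countable cover of $X\times Y$ with $d_i=\diam E_i\leq\del$, and let $U_i$ and $V_i$
be the projections of $E_i$ on $X$ and $Y$. For every $x\in X$ the sets $V_i$ with $x\in U_i$ cover $Y$.
Hence $\sum_i\psi(d_i)\one_{U_i}(x)\geq t$. So the pairs $(U_i,\psi(d_i)/t)$ with $d_i>0$ form
a weighted cover of $X$, and Lemma~\ref{rounding} yields
\[
  t\,\hm^\phi_{c\del}(X)\leq M_c\sum_i\phi(cd_i)\psi(d_i).
\]
Take the infimum over the covers, let $\del\to0$ and then $t\to\hm^\psi(Y)$.

(iii) Let $\del=\diam X+1$. For $f\in C(X)$ define
\[
  p(f)=\inf\Bigl\{\sum_iw_i\phi(cd_i):f\leq\sum_iw_i\one_{U_i},\ w_i\geq0,\
  \diam U_i\leq d_i\in(0,\del]\Bigr\}.
\]
The functional $p$ is finite, nonnegative and sublinear, and $p(1)>0$ by Lemma~\ref{rounding}.
By the Hahn--Banach theorem there is a linear functional $L\leq p$ with $L(1)=p(1)$.
If $f\geq0$, then $-L(f)\leq p(-f)=0$. So $L$ is the integral with respect to a nonzero finite Borel measure $\mu$.
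Given a Borel set $B$ and $0<\eta<1/2$, take a continuous $f\colon X\to[0,1]$ that equals $1$ on $B$
and vanishes outside the $\eta$-neighborhood of $B$. Then
$\mu(B)\leq p(f)\leq\phi_c(\diam B+2\eta)$. Let $\eta\to0$ and use right-continuity.
\end{proof}

\section{Spaces built from graphs}\label{sec:spaces}

\subsection*{The Davies--Rogers metric}
The following definition comes from~\cite{DR}, except that the scales are left free.
\begin{defn}\label{def:DR}
Let $\seq{G_n:n\in\Nset}$ be finite graphs with vertex sets $V_n$, $\abs{V_n}\geq2$, and let
$\seq{r_n:n\in\Nset}$ be positive numbers with $2r_{n+1}\leq r_n$.
The \emph{space built from $\seq{G_n}$ and $\seq{r_n}$} is $X=\prod_nV_n$, metrized as follows.
If $n$ is the first coordinate at which $x$ and $y$ differ, then
\[
  d(x,y)=\begin{cases}
    2r_n&\text{if $x(n)$ and $y(n)$ are adjacent in $G_n$},\\
    r_n&\text{otherwise}.
  \end{cases}
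\]
\end{defn}
Let us check the triangle inequality. Let $x,y$ first differ at $n$ and let $z\in X$.
If $z$ differs from $x$ before $n$, then $d(x,z)\geq2r_n\geq d(x,y)$. Suppose it does not.
If $z(n)\notin\{x(n),y(n)\}$, then both $d(x,z)$ and $d(z,y)$ are at least $r_n$.
In the remaining case one of them equals $d(x,y)$.
The metric induces the product topology, so $X$ is compact and has no isolated points.

For $p\in\prod_{i<n}V_i$ the set $\cyl p=\{x\in X:x\rest n=p\}$ is a \emph{cylinder of rank $n$}.
There are $P_n=\prod_{i<n}\abs{V_i}$ of them. If $I\subs V_n$ is independent, we call
$\{x\in\cyl p:x(n)\in I\}$ a \emph{brick of rank $n$}. Its diameter is at most $r_n$.

The lower bound of~\cite{DR} takes the following form.

\begin{lem}\label{lower}
Let $X$ be as above, $\phi$ a gauge and $\seq{a_n}$ positive numbers. Suppose that for every $n$
\begin{enum}
\item[\rm(a)] $\phi(2r_n)\geq a_n$,
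\item[\rm(b)] if $j$ independent sets cover all but $l$ vertices of $G_n$, then
$j\phi(r_n)+la_{n+1}\geq a_n$.
\end{enum}
Then every cylinder of rank $n$ has $\hm^\phi$-measure at least $a_n$.
\end{lem}
\begin{proof}
Suppose that a cylinder $\cyl{p_0}$ of rank $n_0$ has a cover $\{U_i\}$ with
$\sum_i\phi(\diam U_i)<a_{n_0}$. Since $\phi$ is right-continuous and $\cyl{p_0}$ is open, we may assume that the
$U_i$ are nonempty open subsets of $\cyl{p_0}$. Write
\[
  b(p)=\sum\{\phi(\diam U_i):U_i\subs\cyl p\}.
\]
Call a cylinder $\cyl p$ of rank $n$ \emph{cheap} if $b(p)<a_n$ and every $U_i$ that meets $\cyl p$ is contained in $\cyl p$.
Thus $\cyl{p_0}$ is cheap. We show that a cheap cylinder $\cyl p$ of rank $n$ contains a cheap cylinder of rank $n+1$.

Say that $U_i\subs\cyl p$ is \emph{wide} if its projection on $V_n$ has at least two elements.
This projection is independent, for otherwise $b(p)\geq\phi(2r_n)\geq a_n$.
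Every wide set has diameter at least $r_n$, so the number $j$ of wide sets is finite.
Let $R\subs V_n$ be the set of vertices missed by their projections. By (b)
\[
  j\phi(r_n)+\sum_{v\in R}b(p\cat v)\leq b(p)<a_n\leq j\phi(r_n)+\abs R\,a_{n+1}.
\]
So there is $v\in R$ with $b(p\cat v)<a_{n+1}$. A set $U_i$ that meets $\cyl{p\cat v}$ lies in $\cyl p$
and is not wide, hence it lies in $\cyl{p\cat v}$. Thus $\cyl{p\cat v}$ is cheap.

We obtain a decreasing sequence of cheap cylinders whose intersection is a point $x$.
A set $U_i$ containing $x$ is contained in all of them, so $U_i=\{x\}$.
This is impossible, because $U_i$ is open.
\end{proof}

\subsection*{Kneser spaces}
The \emph{$L$-fold blow-up} of $\KG(3k,k)$ is the graph on $W_k\times\{1,\dots,L\}$ in which
$(v,i)$ and $(w,j)$ are adjacent if $v\cap w=\emptyset$.

\begin{defn}
Let $\phi$ be a gauge and let $\seq{r_n}$ be positive numbers with $4r_{n+1}\leq r_n$. Put
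\begin{equation}\label{eq:kL}
  k_n=\Bigl\lceil\frac{\phi(2r_n)}{\phi(r_n)}\Bigr\rceil,\qquad
  L_n=\Bigl\lceil\frac{\phi(r_n)}{\phi(2r_{n+1})}\Bigr\rceil,
\end{equation}
and let $G_n$ be the $L_n$-fold blow-up of $\KG(3k_n,k_n)$.
The space built from $\seq{G_n}$ and $\seq{r_n}$ is the \emph{Kneser space} of $\phi$ and $\seq{r_n}$.
We denote it by $X_\phi$, and we write $k_n(\phi)$ and $P_n(\phi)$ when the gauge needs to be shown.
A \emph{star brick} is a brick given by an independent set $S\times\{1,\dots,L_n\}$, where $S$ is a star.
\end{defn}

Both fractions in~\eqref{eq:kL} are at least $1$, so rounding up increases them at most by a factor of $2$.

\begin{prop}\label{positive}
$\hm^\phi(X_\phi)>0$ for every choice of $\seq{r_n}$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lower} with $a_n=\phi(2r_n)$. Only (b) needs a proof.
Suppose that $j$ independent sets cover all but $l$ vertices of $G_n$. Their projections on $W_{k_n}$
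are independent and miss at most $l/L_n$ vertices. Since singletons are independent,
Theorem~\ref{lovasz} gives $j+l/L_n\geq k_n$. By~\eqref{eq:kL}
\[
  j\phi(r_n)+l\phi(2r_{n+1})\geq\Bigl(j+\frac l{L_n}\Bigr)\phi(r_n)\geq k_n\phi(r_n)\geq\phi(2r_n).\qedhere
\]
\end{proof}

The number of cylinders of rank $n$ may be much larger than $1/\phi(2r_n)$. However, the excess is bounded
by a quantity that is known before $r_n$ is chosen. This lets us handle an arbitrary gauge.

\begin{lem}\label{scales}
Let $\mathcal F$ be a nonempty finite set of gauges, $m\geq1$, and let $\theta\colon(0,\infty)\to(0,\infty)$
satisfy $\liminf_{r\to0}\theta(r)=0$. There are a sequence $\seq{r_n}$ with $4r_{n+1}\leq r_n$ and numbers
$A_n\geq1$ such that for all $n\in\Nset$ and $\phi\in\mathcal F$
\begin{equation}\label{eq:A}
  P_n(\phi)\leq\frac{A_n}{\phi(2r_n)}\qquad\text{and}\qquad A_n^m\,\theta(r_n)\leq2^{-n}.
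\end{equation}
\end{lem}
\begin{proof}
Let $A_0=1+\max_{\phi\in\mathcal F}\phi(2)$ and choose $r_0\leq1$ with $A_0^m\theta(r_0)\leq1$.
Since $P_0(\phi)=1$, \eqref{eq:A} holds for $n=0$.
Suppose $r_0,\dots,r_n$ are chosen. They determine $P_n(\phi)$ and $k_n(\phi)$. Put
\[
  A_{n+1}=1+\max_{\phi\in\mathcal F}2P_n(\phi)\,\abs{W_{k_n(\phi)}}\,\phi(r_n)
\]
and choose $r_{n+1}\leq r_n/4$ with $A_{n+1}^m\theta(r_{n+1})\leq2^{-n-1}$.
For each $\phi\in\mathcal F$ the corresponding $L_n$ satisfies $L_n\phi(2r_{n+1})\leq2\phi(r_n)$. Therefore
\[
  P_{n+1}(\phi)\,\phi(2r_{n+1})=P_n(\phi)\,\abs{W_{k_n(\phi)}}\,L_n\,\phi(2r_{n+1})\leq A_{n+1}.\qedhere
\]
\end{proof}

\section{Failure of the product inequality}\label{sec:main}

We first treat any finite number of factors. To avoid a clash with the notation for dilations,
the gauges are indexed by superscripts.

\begin{thm}\label{sharp}
Let $\phi^{(1)},\dots,\phi^{(m)}$ be gauges and put
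\[
  \Phi(r)=\min_{1\leq i\leq m}\ \phi^{(i)}(r)\prod_{j\neq i}\phi^{(j)}(2r).
\]
If $\xi$ is a gauge with $\liminf_{r\to0}\xi(r)/\Phi(r)=0$, then there are compact metric spaces
$X_1,\dots,X_m$ such that $\hm^{\phi^{(i)}}(X_i)>0$ for all $i$ and
\[
  \hm^\xi(X_1\times\dots\times X_m)=0.
\]
Moreover $X_i=X_j$ whenever $\phi^{(i)}=\phi^{(j)}$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{scales} to the given gauges, to $m$ and to $\theta=\xi/\Phi$. Let $X_i$ be the Kneser space of
$\phi^{(i)}$ and the resulting sequence $\seq{r_n}$. By Proposition~\ref{positive}, $\hm^{\phi^{(i)}}(X_i)>0$.

Fix $n$ and write $\Pi=\prod_i\phi^{(i)}(2r_n)$ and $k=\max_ik_n(\phi^{(i)})$. Then
\[
  k\leq2\max_i\frac{\phi^{(i)}(2r_n)}{\phi^{(i)}(r_n)}=\frac{2\Pi}{\Phi(r_n)}.
\]
By~\eqref{eq:A}, $X_1\times\dots\times X_m$ is the union of at most $A_n^m/\Pi$ products of cylinders of rank $n$.
By Lemma~\ref{stars}(ii), each of these is covered by at most $C_mk$ products of star bricks of rank $n$.
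Such a product has diameter at most $r_n$. Hence
\[
  \hm^\xi_{r_n}(X_1\times\dots\times X_m)
  \leq\frac{A_n^m}{\Pi}\cdot\frac{2C_m\Pi}{\Phi(r_n)}\cdot\xi(r_n)
  =2C_mA_n^m\theta(r_n)\leq2^{1-n}C_m.
\]
Let $n\to\infty$.
\end{proof}

Here is the counterexample announced in the introduction.

\begin{thm}\label{main}
Let $\phi$ be a gauge that is not doubling. There is a compact metric space $X$ such that
\begin{enum}
\item $\hm^\phi(X)=\infty$,
\item $\hm^{\phi^2}(X\times X)=0$,
\item $\whm^\phi(X)=0$,
\item every finite Borel measure on $X$ is concentrated on a Borel $\hm^\phi$-null set,
\item $\hm^\phi(E)\in\{0,\infty\}$ for every $E\subs X$.
\end{enum}
\end{thm}
\begin{proof}
Take $m=2$, $\phi^{(1)}=\phi^{(2)}=\phi$ and $\xi=\phi^2$. Then
\[
  \theta(r)=\frac{\xi(r)}{\Phi(r)}=\frac{\phi(r)}{\phi(2r)},
\]
and $\liminf_{r\to0}\theta(r)=0$ because $\phi$ is not doubling.
Let $X=X_\phi$ be the space from the proof of Theorem~\ref{sharp}. Then $\hm^\phi(X)>0$ and (ii) holds.
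Also, by~\eqref{eq:A},
\begin{equation}\label{eq:cheap}
  P_n\,\phi(r_n)\leq A_n\theta(r_n)\leq2^{-n}.
\end{equation}

(iii) There are $3k_nP_n$ star bricks of rank $n$ and every point lies in $k_n$ of them.
With weights $1/k_n$ they form a weighted cover of $X$ by sets of diameter at most $r_n$.
Its sum is at most $3P_n\phi(r_n)\leq3\cdot2^{-n}$.

(iv) Let $\mu$ be a finite Borel measure. For each cylinder of rank $n$, project the restriction of $\mu$ to that cylinder
on $W_{k_n}$ and apply Lemma~\ref{stars}(i). We get at most $nP_n$ bricks of rank $n$ whose union $B_n$
satisfies $\mu(X\setminus B_n)\leq(2/3)^n\mu(X)$. Hence $\mu$ is concentrated on
$N=\bigcap_l\bigcup_{n\geq l}B_n$. By~\eqref{eq:cheap} we have $\sum_nnP_n\phi(r_n)<\infty$, so $\hm^\phi(N)=0$.

(v) If $\hm^\phi(E)<\infty$, then $\mu(B)=\hm^\phi(B\cap E)$ defines a finite Borel measure. With $N$ from (iv) we get
$\hm^\phi(E)=\mu(X)=\mu(N)=0$.

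(i) follows from (v) and $\hm^\phi(X)>0$.
\end{proof}

\subsection*{Doubling gauges}
We can now reverse the theorems of Kelly and Howroyd.

\begin{thm}\label{char}
For a gauge $\phi$ the following are equivalent.
\begin{enum}
\item $\phi$ is doubling,
\item $\hm^{\phi\psi}(X\times Y)\geq\hm^\phi(X)\hm^\psi(Y)$ for all gauges $\psi$ and all separable metric spaces $X,Y$,
\item $\hm^{\phi^2}(X\times X)>0$ for every compact metric space $X$ with $\hm^\phi(X)>0$,
\item $\whm^\phi(X)=\hm^\phi(X)$ for every compact metric space $X$,
\item every compact metric space $X$ with $\hm^\phi(X)>0$ carries a $\phi$-Frostman measure,
\item every compact metric space $X$ with $\hm^\phi(X)>0$ has a subset $E$ with $0<\hm^\phi(E)<\infty$.
\end{enum}
\end{thm}
\begin{proof}
Suppose $\phi$ is doubling. Then (ii) and (iv) hold by Theorem~\ref{known}, and (ii)\Implies(iii) is trivial.
The ratio $\phi_3/\phi$ is bounded on $(0,\diam X]$, so (v) follows from Theorem~\ref{dilated}(iii) after
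multiplying the measure by a constant. For (vi), apply Theorem~\ref{known}(iii) to the gauge
$r\mapsto\int_1^2\phi(tr)\,dt$. It is continuous and lies between $\phi$ and $\phi_2$. So it is doubling and
its Hausdorff measure is comparable to $\hm^\phi$.

If $\phi$ is not doubling, then the space of Theorem~\ref{main} violates each of (ii)--(vi).
\end{proof}

\subsection*{The dilation factor}
Fix $s>0$ and consider the gauges
\[
  e_a(r)=\exp(-ar^{-s}),\qquad a>0.
\]
They satisfy $e_ae_b=e_{a+b}$ and $e_a(cr)=e_{c^{-s}a}(r)$.
They show that the number $2$ in Theorem~\ref{dilated} cannot be lowered.

\begin{coro}\label{two}
Let $0<c<2$ and $\phi=e_1$. There is a compact metric space $X$ such that $\hm^\phi(X)>0$,
while $\hm^{\phi_c\phi}(X\times X)=0$, $\whm^{\phi_c}(X)=0$ and $X$ carries no $\phi_c$-Frostman measure.
\end{coro}
\begin{proof}
Apply Theorem~\ref{sharp} with $m=2$, $\phi^{(1)}=\phi^{(2)}=\phi$ and $\xi=\phi_c\phi$. This is possible, since
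$\theta(r)=\phi(cr)/\phi(2r)\to0$. Let $X$ be the resulting Kneser space. The star bricks of rank $n$ with
weights $1/k_n$ form a weighted cover of $X$ whose $\phi_c$-sum is, by~\eqref{eq:A}, at most
\[
  3P_n\phi(cr_n)\leq3A_n\theta(r_n)\leq3\cdot2^{-n}.
\]
So $\whm^{\phi_c}(X)=0$. The same sums bound the total mass of any $\phi_c$-Frostman measure, so there is none.
\end{proof}

Define
\[
  \dim_sX=\sup\{a>0:\hm^{e_a}(X)>0\},
\]
with $\sup\emptyset=0$. If~\eqref{eq:prod} were true, this dimension would be superadditive on products.
The correct inequality is the following.

\begin{thm}\label{expo}
\begin{enum}
\item If $X,Y$ are metric spaces with $\dim_sX>0$ and $\dim_sY>0$, then
\[
  \dim_s(X\times Y)\geq\dim_sX+2^{-s}\dim_sY.
\]
\item For any real numbers $a\geq b>0$ there are compact metric spaces $X,Y$ such that $\dim_sX=a$, $\dim_sY=b$ and
$\dim_s(X\times Y)=a+2^{-s}b$. If $a=b$, one can take $X=Y$.
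\end{enum}
\end{thm}
\begin{proof}
(i) Let $0<a<\dim_sX$, $0<b<\dim_sY$ and $c>2$. Then $\hm^{e_a}(X)>0$ and $\hm^{e_b}(Y)>0$.
By Theorem~\ref{dilated}(ii), with the roles of the factors exchanged, $X\times Y$ has positive measure for the gauge
$e_a(r)e_b(cr)=e_{a+c^{-s}b}(r)$. Let $c\to2$ and let $a,b$ tend to the respective dimensions.

(ii) For the gauges $e_a$ and $e_b$, the function $\Phi$ of Theorem~\ref{sharp} is $e_t$, where
\[
  t=\max(a+2^{-s}b,\ 2^{-s}a+b)=a+2^{-s}b.
\]
Apply that theorem with $\xi(r)=re_t(r)$. We get compact spaces with $\dim_sX\geq a$, $\dim_sY\geq b$ and
$\hm^\xi(X\times Y)=0$. If $u>t$, then $e_u\leq\xi$ near $0$. Hence $\dim_s(X\times Y)\leq t$.
By (i), none of these three inequalities can be strict.
\end{proof}

\section{Remarks and questions}\label{sec:rem}

\subsection*{Hilbert space}
If we are free to choose the gauge, then the space of Theorem~\ref{main} can be placed in $\ell^2$.

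\begin{coro}
There are a continuous gauge $\psi$ and a compact set $Y\subs\ell^2$ such that $\hm^\psi(Y)=\infty$ and
$\hm^{\psi^2}(Y\times Y)=0$ in the maximum metric.
\end{coro}
\begin{proof}
Let $X$ be the Kneser space of Theorem~\ref{main} for a continuous gauge $\phi$ that is not doubling.
If $D_n$ is the adjacency matrix of $G_n$, then $4^{-n}(\mathrm{Id}-D_n/\abs{V_n})$ is positive definite.
For each $n$ and each $p\in\prod_{i<n}V_i$ choose vectors $\{h_{p,v}:v\in V_n\}$ in $\ell^2$ with this Gram matrix, in
such a way that vectors belonging to different $p$ are orthogonal. Put $h(x)=\sum_nh_{x\rest n,\,x(n)}$.
If $x$ and $y$ first differ at $n$, then
\[
  \norm{h(x)-h(y)}^2=\begin{cases}
    4^{-n}\bigl(\frac83+\frac2{\abs{V_n}}\bigr)&\text{if }d(x,y)=2r_n,\\[2pt]
    4^{-n}\cdot\frac83&\text{if }d(x,y)=r_n.
  \end{cases}
\]
These values are ordered in the same way as $2r_0>r_0>2r_1>r_1>\cdots$ and tend to $0$.
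So there is an increasing homeomorphism $\tau$ of $[0,\infty)$ with $\norm{h(x)-h(y)}=\tau(d(x,y))$.
Both $h$ and $h\times h$ transform diameters by $\tau$. Let $Y=h(X)$ and $\psi=\phi\circ\tau^{-1}$.
\end{proof}

\subsection*{Other product metrics}
For gauges that are not doubling, bi-Lipschitz equivalent metrics may have different null sets.
So one may suspect that the maximum metric is to blame. It is not.

\begin{coro}
Let $1<p<\infty$. There are a continuous gauge $\phi$ and a compact metric space $X$ such that $\hm^\phi(X)>0$,
and $\hm^{\phi^2}(X\times X)=0$ in the metric $\bigl(d(x,x')^p+d(y,y')^p\bigr)^{1/p}$.
\end{coro}
\begin{proof}
Let $b=2^{1/p}<2$. Let $\phi$ equal $1/n!$ on $[2^{-n},b2^{-n}]$ for each $n\in\Nset$, be linear
between these intervals and be constant on $[1,\infty)$. Put $\xi=(\phi_b)^2$. At $r=2^{-n}$, $n\geq1$, we have
$\xi(r)/(\phi(r)\phi(2r))=1/n$. By Theorem~\ref{sharp} there is a compact $X$ with $\hm^\phi(X)>0$ and
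$\hm^\xi(X\times X)=0$ in the maximum metric. The metric in the statement is at most $b$ times the maximum metric.
\end{proof}

This argument does not reach $p=1$.

\begin{question}
Does~\eqref{eq:prod} hold for all gauges, up to a constant, if $X\times Y$ carries the sum metric?
\end{question}

\subsection*{Haar measure}
Bandt~\cite{Bandt} proved that, in a locally compact group with a left-invariant metric, isometric sets have
equal Haar measure. His proof describes Haar measure by means of weighted covers.
Lemma~\ref{lower} shows that ordinary covers would not do.
The graphs used below go back to K\v r\'\i\v z~\cite{Kriz}, see also~\cite{AHLSW}.

\begin{prop}
The Cantor group $\Zset_2^\Nset$ has a compatible invariant metric in which
$\hm^\phi(\Zset_2^\Nset)\in\{0,\infty\}$ for every gauge $\phi$.
\end{prop}
\begin{proof}
Given an integer $t\geq1$, let $N=2k+t$ with $k\geq1$. Declare two elements of $\Zset_2^N$ adjacent if they differ in at least $2k$
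coordinates. The vectors with exactly $k$ ones span a copy of $\KG(N,k)$, so the chromatic number exceeds $t$
by Theorem~\ref{lovasz}. The vectors with fewer than $k$ ones form an independent set. Its density tends to $1/2$ as $k\to\infty$,
and we fix $k$ so that the density is at least $1/3$.

Recursively, let $G_n$ be this graph for $t=P_n$, and let $I_n$ be the independent set just described.
The space $X$ built from $\seq{G_n}$ and $r_n=2^{-n}$ is the Cantor group with an invariant metric.
Suppose that $0<\hm^\phi(X)<\infty$. Then $\hm^\phi$ is, on Borel sets, a positive multiple of Haar measure.

Assume first that $\inf_nP_n\phi(r_n)=0$. Choose an infinite $J\subs\Nset$ with $\sum_{n\in J}P_n\phi(r_n)<\infty$.
The set $\{x:x(n)\in I_n\}$ is a union of $P_n$ bricks of rank $n$. Therefore the set of all $x$ such that
$x(n)\in I_n$ for infinitely many $n\in J$ is $\hm^\phi$-null. But it has full Haar measure by the second Borel--Cantelli lemma,
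a contradiction.

So $a=\inf_nP_n\phi(r_n)>0$. Put $a_0=a$ and $a_{n+1}=a/P_n$. Then $\phi(2r_0)\geq a_0$ and
$\phi(2r_{n+1})=\phi(r_n)\geq a_{n+1}$. If $j$ independent sets cover all but $l$ vertices of $G_n$,
then $j+l\geq P_n$, whence $j\phi(r_n)+la_{n+1}\geq a\geq a_n$. By Lemma~\ref{lower},
\[
  \hm^\phi(X)\geq P_{n+1}a_{n+1}=a\abs{V_n}\to\infty,
\]
which is again a contradiction.
\end{proof}

\subsection*{Pairs of gauges and the endpoint}
Theorem~\ref{char} decides when~\eqref{eq:prod} holds for $\psi=\phi$, and when it holds for a given $\phi$ and all $\psi$.
For an individual pair, Theorem~\ref{sharp} with $\xi=\phi\psi$ shows that~\eqref{eq:prod} can hold in all compact spaces only if
\begin{equation}\label{eq:pair}
  \limsup_{r\to0}\ \min\Bigl(\frac{\phi(2r)}{\phi(r)},\frac{\psi(2r)}{\psi(r)}\Bigr)<\infty.
\end{equation}
This allows both gauges to fail the doubling condition, provided that they do so at different scales.

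\begin{question}
Suppose that~\eqref{eq:pair} holds, $\hm^\phi(X)>0$ and $\hm^\psi(Y)>0$. Does it follow that $\hm^{\phi\psi}(X\times Y)>0$?
\end{question}

Theorem~\ref{dilated} and Corollary~\ref{two} leave exactly one dilation factor undecided.

\begin{question}
Does Theorem~\ref{dilated} hold for $c=2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHLSW}
N.~Alon, A.~Hassidim, E.~Lubetzky, U.~Stav, and A.~Weinstein, \emph{Broadcasting with side information},
Proc. 49th IEEE Symposium on Foundations of Computer Science, 2008, arXiv:0806.3246.

\bibitem{AO}
N.~Alon and A.~Orlitsky, \emph{Repeated communication and Ramsey graphs},
IEEE Trans. Inform. Theory \textbf{41} (1995), 1276--1289.

\bibitem{Bandt}
C.~Bandt, \emph{Metric invariance of Haar measure}, Proc. Amer. Math. Soc. \textbf{87} (1983), 65--69.

\bibitem{BM}
A.~S. Besicovitch and P.~A.~P. Moran, \emph{The measure of product and cylinder sets},
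J. London Math. Soc. \textbf{20} (1945), 110--120.

\bibitem{DR}
R.~O. Davies and C.~A. Rogers, \emph{The problem of subsets of finite positive measure},
Bull. London Math. Soc. \textbf{1} (1969), 47--54.

\bibitem{EH}
B.~Esmayli and P.~Haj{\l}asz, \emph{The coarea inequality}, arXiv:2006.00419.

\bibitem{Federer}
H.~Federer, \emph{Geometric measure theory}, Springer, New York, 1969.

\bibitem{Goto}
T.~Goto, \emph{The additivity of a certain Hausdorff measure can differ from that of the Lebesgue measure},
arXiv:2610.08549.

\bibitem{Howroyd}
J.~D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure},
Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem{Kelly}
J.~D. Kelly, \emph{A method for constructing measures appropriate for the study of Cartesian products},
Proc. London Math. Soc. (3) \textbf{26} (1973), 521--546.

\bibitem{Kloeckner}
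B.~Kloeckner, \emph{A generalization of Hausdorff dimension applied to Hilbert cubes and Wasserstein spaces},
J. Topol. Anal. \textbf{4} (2012), 203--235.

\bibitem{Kriz}
I.~K\v r\'\i\v z, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem},
Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem{Larman}
D.~G. Larman, \emph{On Hausdorff measure in finite-dimensional compact metric spaces},
Proc. London Math. Soc. (3) \textbf{17} (1967), 193--206.

\bibitem{LV}
N.~Linial and U.~Vazirani, \emph{Graph products and chromatic numbers},
Proc. 30th IEEE Symposium on Foundations of Computer Science, 1989, pp.~124--128.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy},
J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{Marstrand}
J.~M. Marstrand, \emph{The dimension of Cartesian product sets},
Proc. Cambridge Philos. Soc. \textbf{50} (1954), 198--202.

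\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Rogers}
C.~A. Rogers, \emph{Hausdorff measures}, Cambridge University Press, 1970.

\bibitem{Wegmann}
H.~Wegmann, \emph{Die Hausdorff-Dimension von kartesischen Produktmengen in metrischen R\"aumen},
J. Reine Angew. Math. \textbf{234} (1969), 163--171.

\bibitem{Zindulka}
O.~Zindulka, \emph{Strong measure zero and meager-additive sets through the prism of fractal measures},
arXiv:1802.08574.

\end{thebibliography}
\end{document}
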